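\documentclass[reqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ep}{E_{\mathrm{pot}}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
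\DeclareMathOperator{\supp}{supp}

\title{On confined steady states of the two and one-half dimensional Vlasov--Poisson system:\\ Uniform-in-time stability and the role of axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-component collisionless plasma held in an infinite cylinder by an external magnetic field. We prove that compactly supported steady states which are non-increasing in the particle energy are stable, uniformly in time, under simultaneous axially symmetric perturbations of the initial data and of the field. This covers $\theta$-, $z$- and screw-pinches, and needs neither a product structure, nor strict monotonicity, nor a constraint on the total charge. If the steady state does not depend on the angular momentum, no symmetry is needed. In general, however, symmetry cannot be dropped: we show that charge-symmetric $\theta$-pinches of sufficiently high density are nonlinearly unstable. Among them are states that Knopf and Weber proved to be stable under axially symmetric perturbations.
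\end{abstract}

\section{Introduction}

A magnetically confined plasma is never prepared exactly, and the confining field is never exactly the intended one. An equilibrium is therefore useful only if it tolerates small errors of both kinds over long times. We study this question for a collisionless plasma which is homogeneous along the axis of an infinite cylinder. The densities $f^\pm(t,x,p)\ge0$ of ions and electrons depend on $x\in\R^2$ and $p=(\bar p,p_3)\in\R^3$, and solve
\begin{subequations}\label{VP}
\begin{align}
&\partial_tf^\pm+\bar p\cdot\partial_xf^\pm\pm(E+p\times B)\cdot\partial_pf^\pm=0,\qquad f^\pm(0)=\mathring f^\pm,\\
&E=-\nabla U_\rho,\qquad U_\rho=-2\ln|\cdot|*\rho,\qquad \rho=\rho_f=\int_{\R^3}(f^+-f^-)\dd p .
\end{align}
\end{subequations}
The magnetic field $B=\curl_xA$ is prescribed. For an axially symmetric potential $A^0$, steady states are obtained in the form $f_0^\pm=\eta^\pm(\E^\pm,\F^\pm,\G^\pm)$, where $U_0=U_{\rho_{f_0}}$ and, in cylindrical coordinates,
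\[
\E^\pm=\tfrac12|p|^2\pm U_0,\qquad \F^\pm=r(p_\varphi\pm A^0_\varphi),\qquad \G^\pm=p_3\pm A^0_3 .
\]

Knopf and Weber \cite{KW} established global well-posedness of \eqref{VP} and constructed confined steady states. Their main result \cite[Theorem~5.1]{KW} is a stability estimate for $\theta$-pinches of the form $\vartheta^\pm(\E^\pm)\psi^\pm(\F^\pm,\G^\pm)$ with $(\vartheta^\pm)'<0$. The perturbed data must be axially symmetric and carry the same total charge, and $\mathring f^\pm/\psi^\pm$ must be integrable over $\{\psi^\pm>0\}$. For perturbations of the field, they obtain an estimate whose constant grows like $\exp(c(1+t)^{4+\eps})$ \cite[Theorem~5.3]{KW}.

One would like to know whether \emph{every confined steady state that is non-increasing in the energy is stable, uniformly in time, under all small perturbations of the data and of the field}. We answer this as follows.
\begin{enumerate}[label=(\roman*)]
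\item It is true for axially symmetric perturbations, under a mild growth condition on $A^0$ (Theorem~\ref{thm:stab}). None of the other restrictions above is needed, and the field may depend on time. For non-degenerate profiles and static fields, the deviation is linear in the field error, which is optimal.
\item It is true without any symmetry if $\eta^\pm$ does not depend on $\F^\pm$ and the plasma is confined by $A_3^0$, as in a $z$-pinch (also Theorem~\ref{thm:stab}).
\item It is false in general, even for the steady states of \cite[Theorem~5.1]{KW} (Theorem~\ref{thm:inst} and Corollary~\ref{cor}). At high density, smooth perturbations of size $\delta$ reach size one in time $O(|\ln\delta|)$. There are also examples where a static field error alone has this effect.
\end{enumerate}

\paragraph{Comparison to related results in the literature.}
Confined steady states were constructed in \cite{BGS21,HZ1,Kn,KW,We}. Our stability proof is a version of the energy-Casimir method \cite{HMRW}, whose application with momentum-dependent Casimirs goes back to \cite{BRV,Guo} and was adapted to \eqref{VP} in \cite{KW}. Relative entropies and Legendre transforms were used for confined charged particles in \cite{CCD,MRW}, and quantitative rearrangement estimates in \cite{Le}. The additional ingredients here are a Legendre transform over a restricted range of energies, and its evaluation on momenta that are transported by the perturbed flow. Holmer and Zhang \cite{HZ2} recently proved spectral stability of certain Vlasov--Maxwell pinches within symmetry classes. Their results concern a different, linearized, system.

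The instability in (iii) is a two-stream instability \cite{Pe}. We detect it by Lin's continuation method for self-adjoint dispersion operators \cite{Li1,LS}. A symmetry between the two species was used in a similar context in \cite{BA}. The passage to nonlinear instability follows the idea of Bardos, Guo and Strauss \cite{BGS} of comparing the growth rate with the Lyapunov exponent of the steady flow; see also \cite{Li2}. We are not aware of an earlier nonlinear instability theorem for confined steady states of \eqref{VP}, or of an earlier estimate for field perturbations that is uniform in time.

\paragraph{Structure of this paper.}
Section~\ref{sec:prel} collects auxiliary facts. Stability is proved in Section~\ref{sec:stab} and instability in Section~\ref{sec:inst}.

\section{Preliminaries}\label{sec:prel}

We write $z=(x,p)$ and $\ell(x)=1+\ln(1+|x|)$, and $\mathcal B_R\subset\R^2$ is the disc of radius $R$ about the origin. Norms of pairs $h=(h^+,h^-)$ are taken over both components. Throughout, $A$, $\partial_tA$, $\partial_xA$ and $\partial_x^2A$ are continuous on $[0,\infty[\times\R^2$.

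For nonnegative $\mathring f^\pm\in C^1_c(\R^5)$, system \eqref{VP} has a unique global classical solution whose support is bounded on bounded time intervals \cite[Theorem~3.1]{KW}. That theorem is stated for bounded potentials. Its bound on the support does not involve $A$, so the general case follows by cutting off $A$. The functions $f^\pm$ are constant along the measure preserving characteristic flows $Z^\pm(s,t,z)$, and the energy
\[
\mathcal H(f)=\sum_\pm\int\tfrac12|p|^2f^\pm\dd z+\Ep(\rho_f),\qquad \Ep(\rho)=\frac12\int U_\rho\,\rho\dd x,
\]
is conserved. By uniqueness, $f$ is axially symmetric if $\mathring f$ and $A$ are. Differentiation along characteristics gives
\begin{equation}\label{mom}
\frac{\mathrm d}{\mathrm dt}(p_3\pm A_3)=\pm\partial_tA_3,\qquad
\frac{\mathrm d}{\mathrm dt}\,r(p_\varphi\pm A_\varphi)=\pm r(\partial_tA_\varphi+E_\varphi),
\end{equation}
where the second identity requires $A$ to be axially symmetric.

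Let $V$ be the Hilbert space of functions $\phi\in H^1_{\mathrm{loc}}(\R^2)$ with $\nabla\phi\in L^2$, taken modulo constants and normed by $\norm{\nabla\phi}_2$. The space $C_c^\infty$ is dense in $V$. If $\rho\in L^2$ has compact support and integral zero, then $U_\rho\in V$ and
\begin{equation}\label{dual}
\int\nabla U_\rho\cdot\nabla\chi\dd x=4\pi\int\rho\chi\dd x\qquad\text{for all }\chi\in V.
\end{equation}
In particular, $\Ep(\rho)\ge0$ for such $\rho$. We also use the standard inequalities
\begin{equation}\label{interp}
\norm{\nabla U_\rho}_\infty\le C\norm\rho_1^{1/2}\norm\rho_\infty^{1/2},\qquad
\Big\|\int|h|\dd p\Big\|_{5/3}\le C\norm h_\infty^{2/5}\,\norm{|p|^2h}_1^{3/5}.
\end{equation}

\begin{lemma}\label{lem:pot}
There is an absolute constant $C_1$ such that every bounded, compactly supported $\rho$ with $m=\int\rho\dd x$ satisfies
\[
-C_1|m|\,\norm{\ell\rho}_1\le\Ep(\rho)\le C_1\big(\norm\rho_{5/3}^2+\norm{\ell\rho}_1^2\big).
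\]
\end{lemma}

\begin{proof}
Fix $\varrho\in C_c^\infty(\R^2)$ with integral one. Then
\[
0\le\Ep(\rho-m\varrho)=\Ep(\rho)-m\int U_\varrho\,\rho\dd x+m^2\Ep(\varrho).
\]
Since $|U_\varrho|\le C\ell$ and $|m|\le\norm{\ell\rho}_1$, the lower bound follows. The upper bound follows from $|\ln|x-y||\le\ln_-|x-y|+\ell(x)+\ell(y)$ and Young's inequality, because the negative part $\ln_-|\cdot|$ belongs to $L^{5/4}(\R^2)$.
\end{proof}

\section{Stability of confined steady states}\label{sec:stab}

We treat two settings at once. In both, $A^0\in C^2(\R^2;\R^3)$ is independent of time.
\begin{description}
\item[Setting I.] The steady state $f_0$, the potential $A^0$, and the perturbed data $\mathring f$ and potential $A$ are axially symmetric. We put $I^\pm=(\F^\pm,\G^\pm)$ and denote its values by $I=(\sigma,\mu)$.
\item[Setting II.] No symmetry is assumed. We put $I^\pm=\G^\pm$ and denote its values by $I=\mu$. All terms below that contain $\sigma$ or a $\varphi$-component are to be omitted.
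\end{description}
We make the following assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $f_0^\pm=\eta^\pm(\E^\pm,I^\pm)$ on $\R^5$ has compact support, where $\eta^\pm=\eta^\pm(s,I)\ge0$ is locally Lipschitz and non-increasing in $s$.
\item\label{H2} $(|A^0_\varphi|^2+|A_3^0|^2)/\ell(x)\to\infty$ as $|x|\to\infty$.
\end{enumerate}
For the linear estimate, and only there, we also need a non-degeneracy condition.
\begin{enumerate}[label=(H\arabic*),resume]
\item\label{H3} On every compact set, $\sqrt{\eta^\pm}$ is uniformly Lipschitz in $I$, and there is $c>0$ with $\partial_s\eta^\pm\le-c\eta^\pm$ for every $I$ and almost every $s$.
\end{enumerate}
Perturbations of the data are measured by
\[
\norm h_w=\sum_\pm\int w|h^\pm|\dd z,\qquad w=|p|^2+\ell(x)+|A^0_3|^2+\ln(1+|A^0_\varphi|),
\]
or by the weighted Hellinger distance $d$. We set
\[
\delta=\norm{\mathring f-f_0}_w,\qquad d^2=\sum_\pm\int w\Big(\sqrt{\mathring f^\pm}-\sqrt{f_0^\pm}\Big)^2\dd z\le\delta .
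\]
Perturbations of the field are measured by
\[
\beta=\sum_{j\in\{\varphi,3\}}\Big\|\frac{A_j(0,\cdot)-A_j^0}{1+|A_j^0|}\Big\|_\infty+\int_0^\infty\big(\norm{r\partial_tA_\varphi}_\infty+\norm{\partial_tA_3}_\infty\big)\dd t .
\]
We fix $N>0$ and consider a solution $f$ of \eqref{VP} with
\begin{equation}\label{adm}
0\le\mathring f^\pm\in C_c^1(\R^5),\qquad\norm{\mathring f}_\infty+\norm{\mathring f}_w\le N,\qquad\beta\le\tfrac12 .
\end{equation}
In this section, constants $C,c>0$ depend only on the steady state, $\eta^\pm$, $A^0$ and $N$. We drop the index $\pm$ when considering one species.

\subsection{Construction of the energy-Casimir functional}

Let $I_A^\pm(t,z)$ be defined like $I^\pm(z)$, with $A(t,\cdot)$ in place of $A^0$. We label each particle by its initial momenta,
\[
J^\pm(t,z):=I_A^\pm\big(0,Z^\pm(0,t,z)\big).
\]
By construction, $J^\pm$ is constant along characteristics. In Setting~I we have $E_\varphi=0$. Hence \eqref{mom} gives, in both settings,
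\begin{equation}\label{label}
|J(t,z)-I_A(0,z)|\le2\beta\le1 .
\end{equation}
If $A$ is independent of time, then $J(t,z)=I_A(0,z)$. Put $\Gamma(\sigma,\mu)=1+\mu^2+\ln(1+|\sigma|)$.

\begin{lemma}\label{lem:conf}
For every $\eps>0$ there is $C_\eps$, independent of $t$, $z$ and the perturbation, such that
\[
\ell(x)\le\eps|p|^2+C_\eps\Gamma(J),\qquad cw\le|p|^2+\Gamma(J)\le Cw .
\]
\end{lemma}

\begin{proof}
Write $J=(\sigma,\mu)$. As $\beta\le\frac12$, each of $|A_j(0,x)|$ and $|A_j^0(x)|$ is at most one plus twice the other. By \eqref{label},
\[
|A_3^0|\le2|p|+2|\mu|+3,\qquad|A^0_\varphi|\le2|p|+2\frac{|\sigma|+1}{r}+1 .
\]
If $r\le1+|\sigma|$, then $\ell\le2\Gamma(J)$. Otherwise $|A_\varphi^0|^2+|A_3^0|^2\le C(|p|^2+\Gamma(J))$, and the first claim follows from \ref{H2}. The same bounds, together with the boundedness of $A^0$ for $r\le1$, give $cw\le|p|^2+\Gamma(J)$. The last inequality follows from $|\mu|\le|p|+2|A_3^0|+2$ and $|\sigma|\le r(|p|+2|A^0_\varphi|+1)+1$.
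\end{proof}

Let $\Lambda=1+4C_1(N+\norm{f_0}_1)$, with $C_1$ from Lemma~\ref{lem:pot}. Since $|U_0|\le C\ell$, Lemma~\ref{lem:conf} provides $C_0>0$ such that $s_*(I):=-C_0\Gamma(I)$ satisfies
\begin{equation}\label{theta}
\E-s_*(J)\ge\Theta:=\tfrac14|p|^2+\Lambda\ell(x)+\Gamma(J)\ge\max\{1,cw\}.
\end{equation}

Next, we multiply $\eta$ by $\zeta_1(s)\zeta_2(I)^2$. Here $\zeta_1,\zeta_2$ are smooth cut-off functions which equal one on the values taken by $\E$ and $I$ on $\supp f_0$, and $\zeta_1$ is non-increasing. This changes neither $f_0$ nor the validity of our assumptions. We may thus assume that $\eta(s,I)=0$ if $s\ge s_1$ or $|I|\ge I_1$, for some $s_1,I_1>0$. Let $s_0=\min_{|I|\le I_1}s_*(I)$, and define
\[
\Psi(s,I)=\int_s^\infty\eta(y,I)\dd y,\qquad\Phi(\tau,I)=\max_{s_*(I)\le s\le s_1}\big(-s\tau-\Psi(s,I)\big),\quad\tau\ge0 .
\]
The function $\Phi$ is continuous, and $-s_1\tau\le\Phi(\tau,I)\le C_0\Gamma(I)\tau$. Since $f$ and $J$ are transported by the same measure preserving flow, the Casimir functional
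\[
\mathcal C=\sum_\pm\int\Phi^\pm(f^\pm,J^\pm)\dd z
\]
is finite and independent of time. We introduce
\begin{equation}\label{Q}
Q(\tau,s,I):=\Phi(\tau,I)+s\tau+\Psi(s,I)=\sup_{s'\ge s_*(I)}\int_s^{s'}\big(\eta(y,I)-\tau\big)\dd y .
\end{equation}
For $s\ge s_*(I)$, this quantity is nonnegative, and by monotonicity it vanishes at $\tau=\eta(s,I)$. Set
\[
\D(t)=\sum_\pm\int Q^\pm(f^\pm,\E^\pm,J^\pm)\dd z,\qquad\mathcal P(t)=\sum_\pm\int\Psi^\pm(\E^\pm,J^\pm)\dd z .
\]
Expanding the quadratic form $\Ep$, we find
\begin{equation}\label{cons}
\D(t)+\Ep(\rho_{f(t)-f_0})-\mathcal P(t)=\mathcal H(f)+\mathcal C+\Ep(\rho_{f_0})=\mathrm{const}.
\end{equation}
All integrals are finite by \eqref{tilde} below and the compactness of $\supp f(t)$.

\subsection{Lower estimates}

Let $\tilde f(t,z)=\eta(\E(z),J(t,z))$. By \eqref{theta}, there is a fixed compact set $\K\supset\supp f_0$ outside of which $\Theta\ge2(s_1-s_0)$. Let $z\notin\K$. If $|J|\ge I_1$, then $\eta(\cdot,J)\equiv0$, and we take $s'=s_*(J)$ in \eqref{Q}. If $|J|<I_1$, then $\E\ge\Theta+s_0\ge s_1+\Theta/2$, and we take $s'=s_1$. In both cases
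\begin{equation}\label{out}
Q(f,\E,J)\ge\tfrac12\Theta f\quad\text{and}\quad\tilde f=\Psi(\E,J)=0\qquad\text{outside }\K .
\end{equation}
On $\K$, we have $|J-I^\pm|\le C\beta$ by \eqref{label}. Therefore,
\begin{equation}\label{tilde}
|\tilde f-f_0|\le C\beta\,1_\K,\qquad|\mathcal P(t)-\mathcal P(0)|\le C\beta .
\end{equation}
If $A$ is independent of time, then $\mathcal P$ is constant.

Let $\Lambda_1\ge N$ bound both $\eta$ and its Lipschitz constant on $\{s\ge s_0\}$. In \eqref{Q} we choose $s'=\E+(\tilde f-f)/\Lambda_1$. This is allowed, since $s'\ge\E-1\ge s_*(J)$. We obtain, everywhere,
\[
Q(f,\E,J)\ge\frac{(f-\tilde f)^2}{2\Lambda_1}.
\]
Using this bound on $\K$ and \eqref{out} outside $\K$, we conclude that
\begin{align}
\norm{f(t)-f_0}_2+\norm{f(t)-f_0}_w&\le C\big(\D(t)+\D(t)^{1/2}+\beta\big),\label{low1}\\
\norm{\ell(f(t)-f_0)}_1&\le\frac2\Lambda\D(t)+C\big(\D(t)^{1/2}+\beta\big).\label{low2}
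\end{align}

\subsection{Upper estimates}

As a function of $\tau$, $Q(\tau,\E,J)$ is a maximum of affine functions with slopes $\E-s'$, where $s_*(J)\le s'\le s_1$. These slopes are bounded by $Cw$. Hence
\begin{equation}\label{up1}
Q(\tau,\E,J)\le Cw|\tau-\tilde f| .
\end{equation}
Together with \eqref{tilde}, \eqref{interp} and Lemma~\ref{lem:pot}, and since $\delta\le C$, this yields
\begin{equation}\label{upA}
\D(0)+\Ep(\rho_{\mathring f-f_0})\le C(\delta+\beta).
\end{equation}

Now assume \ref{H3}. We claim that
\begin{equation}\label{up2}
Q(\tau,\E,J)\le Cw\Big(\sqrt\tau-\sqrt{\tilde f}\Big)^2 .
\end{equation}
If $\tau\ge2\tilde f$, this follows from \eqref{up1}. Let $\tau<2\tilde f$. Then $|J|<I_1$, and $y\mapsto\e^{cy}\eta(y,J)$ is non-increasing on $[s_0,\infty[$. Thus, by \eqref{Q},
\[
Q(\tau,\E,J)\le\sup_{y'\in\R}\int_0^{y'}(\tilde f\e^{-cy}-\tau)\dd y=\frac1c\Big(\tilde f-\tau+\tau\ln\frac\tau{\tilde f}\Big)\le\frac{(\tau-\tilde f)^2}{c\tilde f},
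\]
which proves \eqref{up2}. By \ref{H3}, we also have $|\tilde f^{1/2}-f_0^{1/2}|\le C\beta1_\K$. Moreover, with $k=|\mathring f^{1/2}-f_0^{1/2}|$, it holds that $|\mathring f-f_0|\le k^2+2kf_0^{1/2}$. We apply \eqref{interp} to the first summand and H\"older's inequality to the second, which is supported in $\K$. As $d\le C$, we get $\delta+\norm{\rho_{\mathring f-f_0}}_{5/3}\le Cd$. Altogether,
\begin{equation}\label{upB}
\D(0)+\Ep(\rho_{\mathring f-f_0})+\delta^2\le C(d^2+\beta^2).
\end{equation}

\subsection{The stability result}

\begin{theorem}\label{thm:stab}
Suppose that \ref{H1} and \ref{H2} hold in Setting~I or in Setting~II, and let $N>0$. There is $C>0$ such that every solution of \eqref{VP} with \eqref{adm} satisfies
\begin{equation}\label{estA}
\sup_{t\ge0}\big(\norm{f(t)-f_0}_w+\norm{f(t)-f_0}_2\big)\le C\big(\norm{\mathring f-f_0}_w+\beta\big)^{1/2}.
\end{equation}
If, in addition, \ref{H3} holds and $A$ is independent of time, then
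\begin{equation}\label{estB}
\sup_{t\ge0}\big(\norm{f(t)-f_0}_w+\norm{f(t)-f_0}_2\big)\le C(d+\beta).
\end{equation}
\end{theorem}

\begin{proof}
The excess charge $m=\int\rho_{f(t)-f_0}\dd x$ is conserved, and $|m|\le\min\{\delta,N+\norm{f_0}_1\}$. Lemma~\ref{lem:pot}, \eqref{low2} and the choice of $\Lambda$ give
\[
-\Ep(\rho_{f(t)-f_0})\le\tfrac12\D(t)+C\delta\big(\D(t)^{1/2}+\beta\big)\le\tfrac34\D(t)+C(\delta^2+\beta^2).
\]
Inserting this into \eqref{cons}, we obtain
\[
\tfrac14\D(t)\le\D(0)+\Ep(\rho_{\mathring f-f_0})+|\mathcal P(t)-\mathcal P(0)|+C(\delta^2+\beta^2).
\]
By \eqref{tilde} and \eqref{upA}, $\D(t)\le C(\delta+\beta)$. Under the additional assumptions, $\mathcal P$ is constant and \eqref{upB} gives $\D(t)\le C(d^2+\beta^2)$. In particular $\D(t)\le C$, and both claims follow from \eqref{low1}.
\end{proof}

\begin{remark}\label{rem:KW}
We compare with \cite{KW}. The states in \cite[Theorem~5.1]{KW} have the form $\vartheta^\pm(\E^\pm)\psi^\pm(\F^\pm,\G^\pm)$, with $U_0$ normalized by $U_0(0)=0$. The assumptions there are as follows.
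\begin{enumerate}[label=(S\arabic*)]
\item $\vartheta^\pm\in C^1\cap W^{1,1}(\R)$ is positive below some $\E^\pm_{\max}>0$ and zero above it.
\item $\psi^\pm\in C^1(\R^2)$ is positive for $\pm\sigma<0$, zero for $\pm\sigma\ge0$, and bounded by an integrable function $\psi^\pm_*(\mu)$.
\item $A^0_\varphi(r)\ge\max_\pm(2\E^\pm_{\max}+4\pi^2\norm{\vartheta^\pm}_1\norm{\psi^\pm_*}_1r^2)^{1/2}$ for $r\ge\tilde R$, where $\tilde R$ is smaller than the reactor radius $R_c$.
\item $(\vartheta^\pm)'<0$ on $[\E^\pm_{\min},\E^\pm_{\max}[$, where $\E^\pm_{\min}$ is the infimum of $\pm U_0$ over the smallest centered disc containing the spatial support of $f_0^\pm$.
\end{enumerate}
At points where $\E^\pm<\E^\pm_{\min}$, the factor $\psi^\pm$ must vanish. So $\vartheta^\pm$ can be continued linearly below $\E^\pm_{\min}$ without changing $f_0$. Hence \ref{H1} and \ref{H2} hold in Setting~I, and \eqref{estA} extends the $L^2$ estimate of \cite[Remark~5.2]{KW}. The weight $1/\psi^\pm$ used in \cite[Theorem~5.1]{KW} appears on neither side of \eqref{estA}. Condition \ref{H3} holds if, for instance, $\psi^\pm\in C^2$ and $\vartheta^\pm$ is convex near $\E^\pm_{\max}$. The $z$-pinches of \cite[Theorem~4.2]{KW} are also covered whenever $\partial_s\eta^\pm\le0$.
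\end{remark}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Consider a static, axially symmetric perturbation of $A^0_\varphi$ alone. Stokes' theorem gives $\beta\le\norm{B-B^0}_2/(2\sqrt\pi)$. For $\mathring f=f_0$, estimate \eqref{estB} then reads $\sup_t\norm{f(t)-f_0}_2\le C\norm{B-B^0}_2$. The growth in time of \cite[Theorem~5.3]{KW} has disappeared. In Setting~II, the component $B_3(t,x)$ is not restricted at all.
\item The exponent $\frac12$ in \eqref{estA} is optimal for the $L^2$ norm. To see this, add to $f_0$ a bump of height one and small volume, and take $t=0$.
\item The order $\beta$ in \eqref{estB} is optimal. Let $\mathring f=f_0\in C^1$ and $A=A^0+\eps A'$, where $A'\in C_c^\infty$ and $(p\times\curl A')\cdot\partial_pf_0^+\not\equiv0$. Test the equation for $f^+-f_0^+$ against a fixed function in $C^\infty_c(\R^5)$ over $0\le t\le1$. The forcing term has size $\eps$, and all other terms are bounded by $C\sup_{t\le1}\norm{f(t)-f_0}_1$.
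\end{enumerate}
\end{remark}

\section{Instability without axial symmetry}\label{sec:inst}

We now turn to pure $\theta$-pinches, under the following assumptions.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $A^0=A^0_\varphi(r)e_\varphi\in C^2(\R^2;\R^3)$, and there are $P,R>0$ with $A^0_\varphi(r)>P$ for $r\ge R$.
\item\label{U2} $0\le\eta\in C^1(\R^3)$ satisfies $\eta(s,\sigma,\mu)=0$ if $s\ge P^2/2$ or $\sigma\ge0$. For $F:=\eta(\frac12|p|^2,\F^+,p_3)$, there is a point $x_0$ with $A^0_\varphi(x_0)>0$ and $F(x_0,\cdot)\not\equiv0$.
\end{enumerate}
Let $\iota(x,p)=(x,-\bar p,p_3)$. For $\kappa>0$, we consider the charge-symmetric pair
\begin{equation}\label{sym}
f_0^+=\kappa F,\qquad f_0^-=\kappa F\circ\iota=\kappa\,\eta\big(\tfrac12|p|^2,-\F^-,p_3\big).
\end{equation}
Its charge density vanishes, so it is a steady state with $U_0=0$. It is supported in $\{|x|<R,\ |p|\le P\}$. Near $x_0$, ions and electrons circle the axis in opposite directions, and this drives the instability.

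\subsection{Exponential instability at high density}

\begin{theorem}\label{thm:inst}
Suppose that \ref{U1} and \ref{U2} hold. There are $\kappa_0,c_0>0$, depending only on $\eta$ and on $A^0$ in $\overline{\mathcal B_R}$, such that for every $\kappa\ge\kappa_0$ there exist $\omega\ge c_0\sqrt\kappa$ and $\eps_0,\delta_0>0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $g_*^\pm\in C_c^\infty(\{f_0^\pm>0\})$ with $\int g_*^\pm\dd z=0$ such that, for $0<\delta\le\delta_0$, the solution with $\mathring f=f_0+\delta g_*\ge0$ and $A=A^0$ satisfies
\begin{equation}\label{escape}
\min\big\{\norm{E(t_\delta)}_2,\ \norm{f(t_\delta)-f_0}_1,\ \norm{f(t_\delta)-f_0}_2\big\}\ge\eps_0
\end{equation}
at some time $t_\delta\le\omega^{-1}\ln(1/\delta)$.
\item Assume in addition that $\int(p_3-p_*)F\dd p_3\equiv0$ for some constant $p_*\ne0$. Then there is $a\in C_c^\infty(\R^2)$ such that the same conclusion holds for $\mathring f=f_0$ and $A=A^0+\delta ae_3$.
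\end{enumerate}
\end{theorem}

\begin{proof}
We treat both parts together, with $a=0$ in (a) and $g_*=0$ in (b). Let $B'=\curl(ae_3)$.

\medskip
\textit{Step 1: An invariant region.}
Fix $P'\in\,]P,A^0_\varphi(R)[$, put $\sigma'=R(A^0_\varphi(R)-P')>0$, and let
\[
\Omega^\pm=\{|x|<R,\ |p|<P',\ \pm\F^\pm<\sigma'\}\supset\supp f_0^\pm .
\]
If $|x|=R$ and $|p|<P'$, then $\pm\F^\pm>\sigma'$. Let $S_t^\pm$ be the characteristic flow for $E=0$ and $A=A^0$. We denote its vector field by $D^\pm$ and its spatial component by $X_t^\pm$. This flow conserves $|p|$ and $\F^\pm$, so it leaves $\Omega^\pm$ invariant. By Gronwall's lemma,
\begin{equation}\label{lyap}
|\partial_zS_t^\pm|\le\e^{\nu|t|}\quad\text{on }\Omega^\pm,
\end{equation}
where $\nu$ depends only on $P'$ and on $A^0$ in $\overline{\mathcal B_R}$. In particular, $\nu$ does not depend on $\kappa$.

Along perturbed characteristics in $\Omega^\pm$, the quantities $|p|$ and $\F^\pm$ change at a rate of at most $C(\norm E_\infty+\delta)$. Once $a$ is fixed, there is thus $\eps_1>0$ such that $\supp f^\pm(t)\subset\Omega^\pm$ as long as
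\begin{equation}\label{trap}
\int_0^t(\norm{E(s)}_\infty+\delta)\dd s\le\eps_1 .
\end{equation}

\textit{Step 2: The linearized system.}
Let $\X$ be the complex Hilbert space of all $g\in L^2(\R^5)^2$ such that $g^\pm$ vanishes outside $\{f_0^\pm>0\}$ and $\int g^\pm\dd z=0$. The formula $(G(t)g)^\pm=g^\pm\circ S^\pm_{-t}$ defines a unitary group on $L^2(\Omega^+)\times L^2(\Omega^-)$ which leaves $\X$ invariant. For $\phi\in V$, and for $g^\pm\in L^2(\Omega^\pm)$ with integral zero, we put
\[
k_\phi^\pm=\pm\nabla\phi\cdot\partial_{\bar p}f_0^\pm,\qquad E_g=-\nabla U_{\rho_g},\qquad Kg=k_{U_{\rho_g}} .
\]
Since $f_0^\pm\ge0$, its gradient vanishes wherever $f_0^\pm$ does. Hence $k_\phi\in\X$. By \eqref{dual} and Poincar\'e's inequality,
\begin{equation}\label{Kbound}
\norm{Kg}_2\le C\norm{E_g}_2\le C\norm g_2 .
\end{equation}
As $g\mapsto E_g$ is bounded into $H^1(\mathcal B_R)$, the operator $K$ is compact. The linearization of \eqref{VP} is $\partial_tg=Lg$, where $L$ is the generator of $G$ on $\X$ plus $K$.

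A compact perturbation does not change the essential growth bound of a semigroup, so that of $\e^{tL}$ is at most zero. This has the following standard consequence \cite[Sections~IV.2 and V.3]{EN}. Suppose that $L$ has an eigenvalue with positive real part. Then the growth bound $\omega$ of $\e^{tL}$ is the largest real part of an eigenvalue. The Riesz projection $\Pi$ for the eigenvalues with real part $\omega$ has finite rank, and $\norm{\e^{tL}(1-\Pi)}\le C\e^{\omega't}$ for some $0<\omega'<\omega$.

\medskip
\textit{Step 3: A self-adjoint dispersion operator.}
For $\phi,\chi\in V$, let
\[
\mathcal R_t(\phi,\chi)=\int\chi(X_t^+)\,\nabla\phi\cdot\partial_{\bar p}F\dd z .
\]
This does not change if a constant is added to $\chi$. Uniformly in $t$,
\begin{equation}\label{Rbound}
|\mathcal R_t(\phi,\chi)|\le C\norm{\nabla\phi}_2\inf_{c\in\R}\norm{\chi-c}_{L^2(\mathcal B_R)} .
\end{equation}
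We have $\nabla\phi\cdot\partial_{\bar p}F=(\eta_sD^++\eta_\sigma\partial_\varphi)\phi$, where $\partial_\varphi$ generates the simultaneous rotations of $x$ and $\bar p$. The coefficients $\eta_s$ and $\eta_\sigma$, evaluated at $(\frac12|p|^2,\F^+,p_3)$, vanish where $F$ does. They are invariant under both $S_t^+$ and the rotations. These two flows commute and preserve measure. Therefore $\eta_sD^++\eta_\sigma\partial_\varphi$ is antisymmetric and commutes with composition by $S_t^+$. For smooth $\phi,\chi$, and then by density, this gives
\begin{equation}\label{recip}
\mathcal R_{-t}(\phi,\chi)=-\mathcal R_t(\chi,\phi).
\end{equation}

Given $\lambda>0$ and $\phi\in V$, let $g=\int_0^\infty\e^{-\lambda t}G(t)k_\phi\dd t$. Since $S_t^-=\iota\circ S_{-t}^+\circ\iota$ and $k_\phi^-=k_\phi^+\circ\iota$, we find
\[
\int\rho_g\chi\dd x=\kappa W_\lambda(\phi,\chi),\qquad W_\lambda(\phi,\chi):=\int_0^\infty\e^{-\lambda t}\big(\mathcal R_t(\phi,\chi)-\mathcal R_{-t}(\phi,\chi)\big)\dd t .
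\]
By \eqref{recip}, the form $W_\lambda$ is symmetric. Let $\mathcal W_\lambda$ be the self-adjoint operator on the real space $V$ that represents it. By \eqref{Rbound} and Rellich's theorem, $\mathcal W_\lambda$ is compact. It is norm continuous in $\lambda>0$, and $\norm{\mathcal W_\lambda}\le C/\lambda$. Hence
\[
q(\lambda):=\sup\{W_\lambda(\phi,\phi):\norm{\nabla\phi}_2=1\}
\]
is continuous, tends to zero at infinity, and is an eigenvalue of $\mathcal W_\lambda$ whenever it is positive.

By \eqref{dual}, $U_{\rho_g}=4\pi\kappa\mathcal W_\lambda\phi$. Suppose that $4\pi\kappa q(\lambda)=1$, and let $\phi$ be a corresponding eigenvector. Then $U_{\rho_g}=\phi$, so $g\ne0$ and $Kg=k_\phi$. By the definition of $g$, this means $Lg=\lambda g$.

\medskip
\textit{Step 4: A growing mode.}
Let $\xi=e_\varphi(x_0)$ and $\alpha=A^0_\varphi(x_0)/4$. On the support of $F$, we have $p_\varphi\le-A^0_\varphi$ for $x\ne0$. We can thus choose a real $\zeta\in C^\infty_c(\R^2)$ with $\zeta(x_0)\ne0$ such that $\xi\cdot\bar p\le-2\alpha$ on the support of $\zeta F$. Put $\phi_n=\zeta\e^{\I n\xi\cdot x}$ for real $n\ge1$, and extend $\mathcal R_t$ bilinearly. The substitution $t=s/n$ gives
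\begin{multline*}
\int_0^\infty\e^{-\alpha nt}\mathcal R_t(\phi_n,\overline{\phi_n})\dd t\\
=\int_0^\infty\e^{-\alpha s}\int\zeta(X^+_{s/n})\,\e^{-\I n\xi\cdot(X^+_{s/n}-x)}\Big(\I\zeta\xi+\frac{\nabla\zeta}n\Big)\cdot\partial_{\bar p}F\dd z\dd s .
\end{multline*}
Since $n(X^+_{s/n}-x)\to s\bar p$ as $n\to\infty$, dominated convergence shows that this tends to
\[
\int\zeta^2\,\frac{\I\,\xi\cdot\partial_{\bar p}F}{\alpha+\I\xi\cdot\bar p}\dd z=-\int\frac{\zeta^2F}{(\alpha+\I\xi\cdot\bar p)^2}\dd z .
\]
Taking real parts and using \eqref{recip}, we obtain
\[
W_{\alpha n}(\operatorname{Re}\phi_n,\operatorname{Re}\phi_n)+W_{\alpha n}(\operatorname{Im}\phi_n,\operatorname{Im}\phi_n)\longrightarrow2\int\zeta^2F\,\frac{(\xi\cdot\bar p)^2-\alpha^2}{((\xi\cdot\bar p)^2+\alpha^2)^2}\dd z>0 .
\]
As $\norm{\nabla\phi_n}_2\le Cn$, there is $c>0$, independent of $\kappa$, such that $q(\alpha n)\ge c/n^2$ for large $n$. For large $\kappa$, we take $n=\sqrt{4\pi c\kappa}$, so that $4\pi\kappa q(\alpha n)\ge1$. By Step~3 and the intermediate value theorem, $L$ has an eigenvalue $\lambda\ge\alpha n$. Hence $\omega\ge c_0\sqrt\kappa$. We fix $\kappa_0$ so large that also
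\begin{equation}\label{gap}
\omega\ge\nu .
\end{equation}
From now on $\kappa\ge\kappa_0$ is fixed, and constants may depend on it.

\medskip
\textit{Step 5: Choice of the perturbation.}
In case (a), we choose a real $g_*$ as in the statement with $\Pi g_*\ne0$. This is possible because such functions span a dense subspace of $\X$.

In case (b), the field error produces the forcing $\mathfrak b^\pm=\mp(p\times B')\cdot\partial_pf_0^\pm$, which belongs to $\X$. We have $p\times B'=(p_3\nabla a,-\bar p\cdot\nabla a)$. By the assumption on $F$, the integral of $\mathfrak b+p_*k_a$ with respect to $p_3$ vanishes. This property is preserved by $G(t)$, and $K$ annihilates all functions that have it. Hence $\e^{tL}(\mathfrak b+p_*k_a)=G(t)(\mathfrak b+p_*k_a)$ is bounded, which forces $\Pi\mathfrak b=-p_*\Pi k_a$. Moreover, $\Pi K\ne0$, since otherwise Duhamel's formula would show that $\Pi\e^{tL}=\Pi G(t)$ is bounded. By density, we can therefore choose a real $a\in C_c^\infty$ with $\Pi\mathfrak b\ne0$. In case (a) we set $\mathfrak b=0$.

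Let
\[
g_\lin(t)=\e^{tL}g_*+\int_0^t\e^{sL}\mathfrak b\dd s,\qquad E_\lin=E_{g_\lin}.
\]
In both cases, $g_\lin(t)=\e^{tL}y+O(\e^{\omega't})$ for some nonzero $y$ in the range of $\Pi$. By the Jordan normal form, there is an integer $j\ge0$ such that $\gamma(t):=(1+t)^j\e^{\omega t}$ satisfies $\norm{g_\lin(t)}_2\le C\gamma(t)$ for all $t\ge0$, and $\norm{g_\lin(t)}_2\ge c\gamma(t)$ for large $t$. Note that
\begin{equation}\label{gamma}
\gamma(s)\le\e^{-\omega(t-s)}\gamma(t)\qquad\text{for }0\le s\le t .
\end{equation}
Since $G$ is unitary, Duhamel's formula and \eqref{Kbound} give
\[
\norm{g_\lin(T)}_2\le C(1+T)+C\int_0^T\norm{E_\lin(s)}_2\dd s .
\]
By \eqref{gamma}, the integral over $[0,T-T_0]$ is at most $C\e^{-\omega T_0}\gamma(T)$. Fixing $T_0$ large, we infer that there is $c_1>0$ with
\begin{equation}\label{linlow}
\max_{0\le t\le T}\norm{E_\lin(t)}_2\ge c_1\gamma(T)\qquad\text{for all large }T .
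\end{equation}

\textit{Step 6: The nonlinear estimate.}
Let $\eps\in\,]0,1]$ be fixed below, and define $T$ by $\delta\gamma(T)=\eps$. Then $T\le\omega^{-1}\ln(1/\delta)$. For small $\delta$, we have $\mathring f\ge0$, and \eqref{linlow} applies. The constants below do not depend on $\delta$ or $\eps$. The difference $g=f-f_0$ has integral zero in each component, $E=E_g$, and
\begin{equation}\label{geq}
\partial_tg^\pm+D^\pm g^\pm=(Kg+\delta\mathfrak b)^\pm+\divg_ph^\pm,\qquad h^\pm=\mp(E+\delta p\times B')g^\pm .
\end{equation}
Put $M=1+\sup_{t\ge0}\norm{E_\lin(t)}_2/\gamma(t)$. Let $[0,T_*]$ be the maximal subinterval of $[0,T]$ on which \eqref{trap} holds and $\norm{E(t)}_2\le M\delta\gamma(t)$. On this interval, $g^\pm$ is supported in $\Omega^\pm$ and $\norm g_\infty\le C$.

We multiply \eqref{geq} by $g^\pm$ and integrate. The last term drops out, because the force is divergence free in $p$. Hence
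\[
\norm{g(t)}_2\le C\delta+C\int_0^t(\norm{E(s)}_2+\delta)\dd s\le C\delta\gamma(t).
\]
By \eqref{interp}, it follows that
\begin{equation}\label{hbound}
\norm{E(t)}_\infty\le C(\delta\gamma(t))^{1/2},\qquad\norm{h(t)}_2\le C(\delta\gamma(t))^{3/2}.
\end{equation}
In particular, the left-hand side of \eqref{trap} is at most $C\eps^{1/2}$.

The term $\divg_ph$ loses a derivative, but its electric field does not. Indeed, let $u(t)=\int_0^tG(t-s)\divg_ph(s)\dd s$. Its components are supported in $\Omega^\pm$ and have integral zero. For $\chi\in C_c^\infty(\R^2)$, estimate \eqref{lyap} gives
\begin{align*}
\Big|\int u^\pm(t)\chi\dd z\Big|&=\Big|\int_0^t\!\!\int h^\pm(s)\cdot\partial_p\big[\chi(X^\pm_{t-s})\big]\dd z\dd s\Big|\\
&\le C\norm{\nabla\chi}_2\int_0^t\e^{\nu(t-s)}\norm{h(s)}_2\dd s .
\end{align*}
By \eqref{dual}, \eqref{gap}, \eqref{gamma} and \eqref{hbound}, we get $\norm{E_u(t)}_2\le C(\delta\gamma(t))^{3/2}$. The remainder $v=g-u$ satisfies
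\[
v(t)=\delta G(t)g_*+\int_0^tG(t-s)(Kv+Ku+\delta\mathfrak b)(s)\dd s .
\]
It therefore takes values in $\X$, and
\[
v(t)=\delta g_\lin(t)+\int_0^t\e^{(t-s)L}Ku(s)\dd s .
\]
Using $\norm{\e^{tL}}\le C\e^{5\omega t/4}$ together with \eqref{Kbound} and \eqref{gamma}, we arrive at
\[
\norm{E(t)-\delta E_\lin(t)}_2\le C(\delta\gamma(t))^{3/2}\le C\eps^{1/2}\delta\gamma(t)\qquad\text{on }[0,T_*].
\]

Now we fix $\eps$ so small that $C\eps^{1/2}\le\frac12\min\{1,\eps_1,c_1\}$. Then both inequalities defining $T_*$ are strict at $T_*$, and so $T_*=T$. By \eqref{linlow}, there is $t_\delta\le T$ with $\norm{E(t_\delta)}_2\ge c_1\eps/2$. Since $\norm E_2\le C\norm g_2\le C\norm g_1^{1/2}$, this proves \eqref{escape}.
\end{proof}

We can now show that axial symmetry is indispensable in the main theorem of \cite{KW}.

\begin{corollary}\label{cor}
For every $R_c>0$, there is a steady state satisfying \textup{(S1)--(S4)} which is unstable in the sense of Theorem~\ref{thm:inst}\textup{(a)}. The destabilizing data satisfy all requirements of \textup{\cite[Theorem~5.1]{KW}} except axial symmetry.
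\end{corollary}

\begin{proof}
Take any $A^0$ satisfying \ref{U1} with $R<R_c$. Take any $\vartheta$ as in (S1) with $\E_{\max}=P^2/2$ and $\vartheta'<0$ on $[0,\E_{\max}[$, and any $\psi^+$ as in (S2). Then $\eta=\vartheta\psi^+$ satisfies \ref{U2} at every point $x_0$ with $0<A^0_\varphi(x_0)<P$. Such points exist since $A^0_\varphi(0)=0$.

Fix $\kappa\ge\kappa_0$, and put $\vartheta^\pm=\kappa\vartheta$ and $\psi^-(\sigma,\mu)=\psi^+(-\sigma,\mu)$. As $U_0=0$, the state \eqref{sym} satisfies (S1), (S2) and (S4). Finally, increase $A^0_\varphi$ in the vacuum region $r>R$ so that (S3) holds with $\tilde R=(R+R_c)/2$. This affects neither $f_0$ nor $\kappa_0$. The data $f_0+\delta g_*$ have the same charge as $f_0$, and differ from $f_0$ only on a compact subset of $\{\psi^\pm>0\}$.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Since $\norm{E(t_\delta)}_2\ge\eps_0$, the solution moves away from all states with $\rho=0$. The instability is therefore not a mere translation of the plasma column.
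\item Part (b) of Theorem~\ref{thm:inst} applies, for example, to $\eta=\vartheta(s-\mu^2/2)\psi(\sigma)\zeta(\mu)$, where $0\le\zeta\in C^1_c(\R)$ and $\int\mu\zeta\dd\mu\ne0$. If $\vartheta$ is non-increasing and \ref{H2} holds, this state is also covered by Theorem~\ref{thm:stab}. It thus tolerates small symmetric field errors for all time, but not asymmetric ones. For $\mathring f=f_0$, any estimate
\[
\norm{f(t)-f_0}_2\le\Xi(t)\,\norm{B-B^0}_{L^1(0,t;L^2)}
\]
with increasing $\Xi$ that is valid for all static fields must have $\Xi(t)\ge c\e^{\omega t}/t$ for large $t$. So at least exponential growth is unavoidable in the generality of \cite[Theorem~5.3]{KW}.
\end{enumerate}
\end{remark}

\subsection{Loss of confinement at arbitrary density}

In a uniform field, no lower bound on the density is needed if both the data and the field are perturbed. A slight tilt lets the plasma stream out along the field lines.

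\begin{proposition}\label{prop:tilt}
Let $A^0=\frac b2re_\varphi$ with $b>0$, let \ref{U2} hold, and let $\kappa,R_c>0$ be arbitrary. For $0<\delta\le1$, system \eqref{VP} with $B=be_3+\delta e_1$ has a classical solution such that $\supp\mathring f$ lies in a compact set independent of $\delta$, and
\[
\norm{\mathring f-f_0}_\infty\le C\delta,\qquad\sum_\pm\int_{|x|\le R_c}f^\pm(t)\dd z\le\frac C{\delta t}\quad\text{for all }t>0 .
\]
\end{proposition}

\begin{proof}
Let $\hat B=B/|B|$, $p_\parallel=p\cdot\hat B$ and $p_\perp=p-p_\parallel\hat B$. Let $Y^\pm$ consist of the first two components of $x\pm p\times B/|B|^2-tp_\parallel\hat B$, and define
\[
f^\pm=\kappa\,\eta\Big(\frac12|p|^2,\ \frac b2|Y^\pm|^2-\frac{|p_\perp|^2}{2b},\ p_\parallel\Big).
\]
All three arguments are constant along the characteristics with $E=0$. The reflection $p_\perp\mapsto-p_\perp$ exchanges $f^+$ and $f^-$. Hence $\rho=0$, and $f$ solves \eqref{VP}. For $\delta=0$, the second argument equals $\pm\F^\pm$, so $f=f_0$. This gives the first estimate. On the support of $f^\pm$, we have $|p|\le P$ and $|Y^\pm|\le P/b$. If also $|x|\le R_c$, then $|p_\parallel|\le C/(\delta t)$, which gives the second estimate.
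\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether $\theta$-pinches of low density are stable under non-symmetric perturbations of the data alone. Nor do we know whether the exponent $\frac12$ in \eqref{estA} is optimal for the weighted $L^1$ norm on the left-hand side.
\end{remark}

\end{document}
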